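\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\var}{\operatorname{var}}
\begin{document}

\title{Correlation functions of impedance and scattering matrix elements in absorbing cavities beyond the three Dyson indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy correlation functions of a lossy two-port cavity are calculated exactly for every positive integer Dyson index $\beta$, at arbitrary coupling and absorption. We construct an ensemble whose residues lie on a light cone and show that it has the invariance known from the classical ensembles. At any number $N$ of levels the correlators are sums over Jack polynomials. For $N\to\infty$ they become $(p+q)$-fold integrals, where $\beta/2=p/q$. The derivation uses no supersymmetry. It also covers one port with rational $\beta$, and any number of channels with $\beta=1,2,4$. The elastic enhancement factor is never below $2/\beta$, and for $\beta=1,2$ it is unbounded when the ports are unequal.
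\end{abstract}

\section{Introduction}

A microwave resonator is usually probed with two antennas, and part of the injected power is lost in its walls \cite{St}. When the ray dynamics is chaotic, the reflection and transmission amplitudes fluctuate with frequency, and their two-point correlation function is the basic quantity to be predicted. Verbaarschot, Weidenm\"uller and Zirnbauer \cite{VWZ} obtained it for the Dyson index $\beta=1$. Savin, Fyodorov and Sommers \cite{SFS} obtained it for $\beta=2$, treated the impedance as well, and discussed the elastic enhancement factor in the presence of absorption. Later work dealt with partial breaking of time-reversal symmetry \cite{Dietz}, distributions of matrix elements \cite{Kumar}, including $\beta=4$ \cite{GG}, and weakly coupled systems of intermediate chaoticity \cite{KS}; see the review \cite{FS}. These results concern the three classical ensembles or crossovers involving them.

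For a closed system the restriction on $\beta$ was removed long ago. The spectral form factor at rational $\beta$ is an integral conjectured by Haldane and derived in \cite{Ha,LPS}. Its relation to the supersymmetric integrals is discussed in \cite{ZH}. A single port can also be attached at any $\beta>0$ \cite{KN,KK,LV}. Transmission, and hence an enhancement factor, requires a second port. To our knowledge no solvable two-port scattering ensemble has been given for $\beta\ne1,2,4$.

We construct such an ensemble for every positive integer $\beta$ and find its correlation functions. This is the new result of the paper. The formulas of \cite{VWZ,SFS} are recovered as special cases, for any number of channels.

Several ingredients are borrowed. The algebra of the model is the spin factor of Jordan theory \cite{FK}; $2\times2$ random matrices of this kind occur in \cite{Fo}. The invariance that we prove is classical for $\beta=1,2,4$ \cite{Br}. Finite-rank parametric correlations, closely related to our generating function, were studied in \cite{SMS}. The facts about Jack polynomials come from \cite{Mac,KMS,OO} and are stated where they are used.

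\section{Scattering, $\beta$-ensembles and absorption}

We use the periodic version of the reaction matrix, which corresponds to scattering in discrete time \cite{FSo}:
\begin{equation}\label{K}
S=\frac{1-iK}{1+iK},\qquad
K(E)=\kappa^{1/2}\sum_{n=1}^N\xi_n\cot\frac{\pi(E-E_n)}{N\Delta}\;\kappa^{1/2},\qquad \sum_n\xi_n=1 .
\end{equation}
Here $\Delta$ is the mean level spacing and $\kappa=\diag(\kappa_1,\dots,\kappa_M)>0$. The mean residue is $\kappa\Delta/\pi$, as in \cite{SFS}. The phases $\zeta_n=e^{-2\pi iE_n/N\Delta}$ have the density $\propto\prod_{n<m}|\zeta_n-\zeta_m|^\beta$. The residues $\xi_n$ are positive, of rank one, and independent of the levels. Put $\theta=\beta/2$. We consider three cases.

(a) $\beta=1,2,4$ and any $M\le N$. Then $\xi_n=u_n^\dagger u_n$, where $u_n$ consists of the first $M$ entries of the $n$th row of a Haar distributed orthogonal, unitary or symplectic matrix.

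(b) $M=1$ and any $\beta>0$. Then $\xi_n=v_n^2$ has the Dirichlet law, with density $\propto\prod_n\xi_n^{\theta-1}$.

(c) $M=2\le N$ and any positive integer $\beta$. We use symmetric $2\times2$ arrays $X$ whose off-diagonal entry $X_{12}$ is a vector with $\beta$ components, and set
\begin{gather*}
\det X=X_{11}X_{22}-X_{12}\cdot X_{12},\qquad
\tr XY=X_{11}Y_{11}+X_{22}Y_{22}+2X_{12}\cdot Y_{12},\\
\det(1-XY)=1-\tr XY+\det X\det Y .
\end{gather*}
The dot product is bilinear. To regard $X$ as an ordinary matrix, replace $X_{12}$ by $\sum_iX_{12}^i\epsilon_i$, where the $\epsilon_i$ are anticommuting real symmetric $d\times d$ matrices with $\epsilon_i^2=1$. The ordinary determinants are then the $d$th powers of those above. Inverses and products $XYX$ keep this form, and $S$ is a unitary matrix at real $E$. The residues are real and have the law
\begin{equation}\label{cone}
\propto\;\delta\Bigl(\sum_n\xi_n-1\Bigr)\prod_n\delta(\det\xi_n)\,d\xi_n,\qquad \tr\xi_n>0 .
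\end{equation}
This law is invariant under common rotations of the $(\beta+1)$-vectors $\bigl(\frac12(\xi_{11}-\xi_{22}),\xi_{12}\bigr)$. Write
\begin{equation}\label{gauge}
\xi_n=\begin{pmatrix}v_n^2&v_ng_n\\ v_ng_n&|g_n|^2\end{pmatrix},\qquad v_n>0,\quad g_n\in\mathbb R^\beta .
\end{equation}
Since $\delta(\det\xi)\,d\xi=(v^2)^{\theta-1}d(v^2)\,dg$, the $v_n^2$ have the Dirichlet law. Given $v$, the array $g$ is uniform on the unit sphere of $v^\perp\otimes\mathbb R^\beta$.

For $\beta=1,2,4$, case (c) describes any pair of channels of case (a). In all cases we treat an off-diagonal element $S_{ab}$ as a vector with $\beta$ complex components $S_{ab}^i$, and put $\var S_{ab}=\sum_i\langle|S_{ab}^i|^2\rangle$. For $\beta=2$ the components are the half-sum of the usual $S_{ab}$ and $S_{ba}$ and their difference divided by $2i$.

Absorption is the shift $E\to E+i\Gamma/2$, with strength $\gamma=2\pi\Gamma/\Delta>0$. With $z=e^{2\pi i(E+i\Gamma/2)/N\Delta}$, the impedance $Z=iK$ is
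\begin{equation}\label{F}
Z=\kappa^{1/2}F\kappa^{1/2},\qquad F(z)=\sum_n\xi_n\frac{1+z\zeta_n}{1-z\zeta_n}=\frac{1+s(z)}{1-s(z)} .
\end{equation}
This defines a contraction $s(z)$. Let $r_c=(1-\kappa_c)/(1+\kappa_c)$, so that $T_c=1-r_c^2$ are the transmission coefficients. From $\kappa^{-1}+F=(1+\kappa^{-1})(1-rs)(1-s)^{-1}$ one finds
\begin{equation}\label{SY}
S=r-T^{1/2}\,Y\,T^{1/2},\qquad Y=s(1-rs)^{-1}.
\end{equation}
For two energies with $\omega=(E_2-E_1)/\Delta$ we have $z_1^*z_2=e^{(2\pi i\omega-\gamma)/N}$.

\section{Correlation functions}

\subsection{Impedance}

Expand $F=1+2\sum_{t\ge1}z^tF_t$ with $F_t=\sum_n\xi_n\zeta_n^t$. Different $t$ are uncorrelated. Let $\mathcal K_t=\langle|\sum_n\zeta_n^t|^2\rangle$. The second moments of $v_n^2$ and $g_n$ give, for $a\neq b$,
\begin{gather*}
\av{|F_{t,aa}|^2}=\frac{\theta\mathcal K_t+N}{N(N\theta+1)}\equiv m_t,\qquad
\av{F_{t,aa}^*F_{t,bb}}=\frac{\mathcal K_t/N-m_t}{N-1},\\
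\sum_i\av{|F^i_{t,ab}|^2}=\frac{1-m_t}{N-1}.
\end{gather*}
For $N\to\infty$ the sum over $t$ becomes an integral over $\tau=t/N$, and $\mathcal K_t/N$ becomes the form factor $1-b_{2,\beta}(\tau)$. The correlators of $Z_{aa}^*Z_{bb}$ and of $Z_{ab}^*\cdot Z_{ab}$ therefore have the Fourier transforms
\[
4\kappa_a\kappa_be^{-\gamma\tau}\Bigl[1-b_{2,\beta}(\tau)+\frac2\beta\delta_{ab}\Bigr]
\qquad\text{and}\qquad 4\kappa_a\kappa_be^{-\gamma\tau}.
\]
The impedance enhancement factor is
\begin{equation}\label{WZ}
W_{Z,\beta}=\frac{\sqrt{\var Z_{aa}\var Z_{bb}}}{\var Z_{ab}}=1+\frac2\beta-\gamma\int_0^\infty d\tau\,e^{-\gamma\tau}b_{2,\beta}(\tau).
\end{equation}
This continues the expression of \cite{SFS} to all integer $\beta$.

\subsection{$S$-matrix elements}

We first state the result. Let $\mathcal P_\lambda$ be the monic Jack polynomial with parameter $1/\theta$, and put
\[
Q_\lambda(x)=\mathcal P_\lambda(x_1,\dots,x_M,1^{N-M})/\mathcal P_\lambda(1^N).
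\]
For a box $(i,j)$ of a partition $\lambda$ of $t$, let $c_{ij}=j-1-\theta(i-1)$ and $h_{ij}=\lambda_i-j+\theta(\lambda_j'-i)$, where $\lambda'_j$ are the column lengths. Define
\begin{equation}\label{w}
w_\lambda=t^2\prod_{(i,j)\ne(1,1)}c_{ij}^2\;\prod_{(i,j)}\frac{1}{(h_{ij}+\theta)(h_{ij}+1)}\,\frac{N\theta+c_{ij}}{N\theta+c_{ij}+1-\theta},
\end{equation}
\begin{equation}\label{phi}
\phi(x)=\sum_{t\ge1}\frac{e^{(2\pi i\omega-\gamma)t/N}}{t^2}\sum_{|\lambda|=t,\ \lambda_1'\le N}w_\lambda\,[Q_\lambda(x)-Q_\lambda(0)] .
\end{equation}
In each of the cases (a), (b), (c), and for every $N$, one has $\av S=r$ and
\begin{align}
\av{S_{aa}^*(E_1)S_{bb}(E_2)}_{\rm conn}&=T_aT_b\,(r_ar_b\,\partial_a\partial_b+\delta_{ab}\,\partial_a)\phi,\label{R1}\\
\av{S_{ab}^{i*}(E_1)S_{ab}^k(E_2)}&=\frac{\delta_{ik}}2\,T_aT_b\,\frac{x_a\partial_a\phi-x_b\partial_b\phi}{x_a-x_b}\qquad(a\ne b).\label{R2}
\end{align}
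The derivatives $\partial_c=\partial/\partial x_c$ are taken at $x_c=1-T_c$, and (\ref{R2}) is understood as a limit if $x_a=x_b$. The other correlators vanish, because the law is unchanged when the sign of one channel is reversed.

Now let $\theta=p/q$ with $p,q$ coprime, and let $N\to\infty$ at fixed $M$. Then
\begin{align}
\av{S_{aa}^*(E_1)S_{bb}(E_2)}_{\rm conn}&\to T_aT_b\Bigl[r_ar_bJ_{ab}+\frac2\beta\,\delta_{ab}P_{aa}\Bigr],\label{L1}\\
\av{S_{ab}^{i*}(E_1)S_{ab}^k(E_2)}&\to\frac{\delta_{ik}}{\beta}\,T_aT_bP_{ab},\label{L2}
\end{align}
where the first term of (\ref{L1}) is absent if $r_ar_b=0$. Here
\begin{equation}\label{JP}
J_{ab}=\av{j_aj_b\mathcal F_M}_\mu,\qquad P_{ab}=\theta\av{k_{ab}\mathcal F_M}_\mu,\qquad \mathcal F_M=\prod_{c=1}^Mf(T_c),
\end{equation}
with
\begin{gather*}
f(T)=\frac{\prod_{j=1}^p(1-T\nu_j)}{\prod_{i=1}^q(1+T\mu_i)^\theta},\qquad
j_a=\sum_{i=1}^q\frac{\theta\mu_i}{1+T_a\mu_i}+\sum_{j=1}^p\frac{\nu_j}{1-T_a\nu_j},\\
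k_{ab}=\sum_{i=1}^q\frac{\theta\mu_i(1+\mu_i)}{(1+T_a\mu_i)(1+T_b\mu_i)}+\sum_{j=1}^p\frac{\nu_j(1-\nu_j)}{(1-T_a\nu_j)(1-T_b\nu_j)} .
\end{gather*}
With the time $\tau=\theta\sum_i\mu_i+\sum_j\nu_j$, the brackets stand for
\begin{multline}\label{meas}
\av{\cdots}_\mu=c_\beta\int_0^\infty\! d^q\mu\int_0^1\! d^p\nu\;
\frac{\prod_{i<k}|\mu_i-\mu_k|^{2\theta}\prod_{j<l}|\nu_j-\nu_l|^{2/\theta}}{\prod_{i,j}(\mu_i+\nu_j)^2}\\
\times\prod_i[\mu_i(1+\mu_i)]^{\theta-1}\prod_j[\nu_j(1-\nu_j)]^{1/\theta-1}\,e^{(2\pi i\omega-\gamma)\tau}(\cdots),
\end{multline}
\[
c_\beta=\frac{C_q(\theta)\,C_p(1/\theta)}{p!\,q!\;\theta^{pq}}\prod_{\substack{i\le q,\ j\le p\\(i,j)\ne(1,1)}}c_{ij}^2,\qquad
C_q(\theta)=\prod_{i=1}^q\frac{\Gamma(\theta)}{\Gamma(i\theta)^2}.
\]
The measure is that of \cite{Ha,LPS}. The integral has $\beta+2$ variables for odd $\beta$ and $\beta/2+1$ for even $\beta$.

For $\beta=2$ one has $c_\beta=1$, and (\ref{JP}) is the result of \cite{SFS}. For $\beta=1$ one has $c_\beta=1/2$, and (\ref{JP}) is the triple integral of \cite{VWZ}. (The factor $2$ in the terms with the compact variable is missing where \cite{SFS} quotes that integral.) The derivation has four steps.

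\paragraph{Invariance.}
For a complex matrix $B$ of the same type as $s$, define
\begin{equation}\label{D}
D_B(z)=\frac{\det(1-Bs)}{\det(1-s)}\prod_n(1-z\zeta_n)=\det[1-(B-1)G]\prod_n(1-z\zeta_n),
\end{equation}
where $G=s(1-s)^{-1}=\sum_n\xi_nz\zeta_n/(1-z\zeta_n)$. This is the spectral determinant of the cavity with its ports terminated by the reflection matrix $B$.

Consider case (c). We show that the pair of functions $(D_0,s)$ has the same law as $(D_0,\Lambda s\Lambda)$, where $\Lambda=\diag(y^{1/2},1)$ and $|y|=1$. Put
\[
U=\diag(\zeta_n),\qquad L=1+(y^{1/2}-1)vv^T,\qquad U'=LUL .
\]
The matrix $U'$ is unitary and symmetric. Hence $U'=O\diag(\zeta'_n)O^T$ with a real orthogonal $O$, whose signs we fix by requiring $v'=O^Tv$ to have positive entries. Let $g'=O^Tg$, with $O^T$ acting on the level index. The data $(\zeta',v',g')$ define a new system through (\ref{gauge}).

With $R=zU(1-zU)^{-1}$ we have $G_{11}=v^TRv$, $G_{12}^i=v^TRg^i$ and $G_{22}=\sum_ig^{iT}Rg^i$. The formula for a rank-one perturbation gives
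\[
zU'(1-zU')^{-1}=L\Bigl[R+\frac{(y-1)Rvv^TR}{1-(y-1)G_{11}}\Bigr]L .
\]
Now $Lv=y^{1/2}v$, and $Lg^i=g^i$ because $g^i\perp v$. With $\Pi_0=\diag(1,0)$ it follows that
\[
G'=\Lambda\Bigl[G+\frac{(y-1)G\Pi_0G}{1-(y-1)G_{11}}\Bigr]\Lambda=\Lambda\,(G^{-1}+1-\Lambda^2)^{-1}\Lambda .
\]
Since $G^{-1}=s^{-1}-1$, this means $s'=\Lambda s\Lambda$. Also $\prod_n(1-z\zeta_n')=D_{\Lambda^2}$, and therefore $D_0'=D_0$.

The same calculation for the one-port system $(\zeta,v)$ shows that its function $s$ is multiplied by $y$. This multiplies all its Verblunsky coefficients by one phase. These coefficients are independent and rotation invariant for every $\beta>0$ \cite{KN}. Thus $(\zeta',v')$ has the law of $(\zeta,v)$, which also settles case (b). The matrix $O$ depends only on $(\zeta,v)$, and $O^T$ maps $v^\perp$ isometrically onto $v'^\perp$. Hence $g'$ is again uniform on its sphere, and the claim follows.

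Represent $X$ by the vector $\bigl(\frac i2(X_{11}+X_{22}),\frac12(X_{11}-X_{22}),X_{12}\bigr)\in\mathbb C^{\beta+2}$. Its square is $-\det X$. The map $X\mapsto\Lambda X\Lambda$ is a phase times a real rotation of the first two coordinates. The rotations that preserve (\ref{cone}) act on the last $\beta+1$ coordinates and leave $D_0$ unchanged. Together these maps generate all phases and all of $SO(\beta+2)$.

In case (a), $D_B=\det[1-zU(B\oplus1)]$, where $U$ now belongs to Dyson's circular ensemble. The corresponding invariance is then part of the definition of that ensemble.

In every case $s$ may be multiplied by a phase at fixed $D_0$. Hence $\av Y=0$, and $\ln D_0$ is uncorrelated with $\ln\det(1-Bs)$. Setting
\[
\Psi(A,B)=\av{[\ln D_A(z_1)]^*\ln D_B(z_2)},
\]
we obtain
\begin{equation}\label{Phi}
\av{[\ln\det(1-As(z_1))]^*\ln\det(1-Bs(z_2))}=\Psi(A,B)-\Psi(0,0).
\end{equation}

\paragraph{The generating function.}
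We prove that
\begin{equation}\label{Psi}
\Psi(A,B)=\sum_{t\ge1}\frac{(z_1^*z_2)^t}{t^2}\sum_{|\lambda|=t,\ \lambda'_1\le N}w_\lambda Q_\lambda(x),
\end{equation}
where $x_1,\dots,x_M$ are the eigenvalues of $A^\dagger B$. In case (c) they are defined by $x_1+x_2=\tr A^\dagger B$ and $x_1x_2=(\det A)^*\det B$. We compare Taylor coefficients in $z_1^*$ and $z_2$, which are polynomials in $A^*$ and $B$. Two known facts are needed.

(i) The $\mathcal P_\lambda(\zeta)$ are orthogonal in the circular $\beta$-ensemble. If $\sum_n\zeta_n^t=\sum_\lambda\chi_\lambda\mathcal P_\lambda(\zeta)$, then $\chi_\lambda^2\langle|\mathcal P_\lambda|^2\rangle$ equals $w_\lambda$ of (\ref{w}) \cite{Mac,Ha,LPS}.

(ii) Let the $u_n^2$ have the Dirichlet law, and let $\tilde\zeta$ be the eigenvalues of $\diag(\zeta_n)[1+(y-1)uu^T]$. Then, for all $\theta>0$ and all complex $\zeta$ and $y$ \cite{KMS},
\begin{equation}\label{Qop}
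\langle\mathcal P_\lambda(\tilde\zeta)\rangle_u=q_\lambda(y)\,\mathcal P_\lambda(\zeta),\qquad q_\lambda(y)=\frac{\mathcal P_\lambda(y,1^{N-1})}{\mathcal P_\lambda(1^N)} .
\end{equation}

Let $\Pi$ be a projector of rank one and $B=1+(y-1)\Pi$. By (\ref{D}),
\begin{equation}\label{logD}
\ln D_B=-\sum_{t\ge1}\frac{z^t}{t}\sum_n\tilde\zeta_n^{\,t},\qquad u_n^2=\tr\Pi\xi_n .
\end{equation}
In case (b) invariance allows us to take $A=1$, and (\ref{Psi}) follows from (i) and (ii).

In case (a) it suffices to check the polynomial identities for unitary $A$ and $B$ of the given symmetry. Invariance reduces these to $A=1$ and a diagonal $B$. The functional equation of zonal polynomials \cite[Ch.~VII]{Mac} states that the average of $\mathcal P_\lambda(U(B\oplus1))$ over the eigenvectors of $U$ is $Q_\lambda(x)\mathcal P_\lambda(\zeta)$. With (i) this gives (\ref{Psi}).

In case (c) there is no group of eigenvectors, and we argue as follows. The polynomial $SO(\beta+2)$ invariants of two vectors are generated by their scalar products, since $\beta+2\ge3$ \cite{Weyl}. Together with phase invariance, this shows that each Taylor coefficient of $\Psi$ is a symmetric polynomial in $x_1,x_2$. Choose
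\[
A=1+(y_1-1)\Pi_0,\qquad B=1+(y_2-1)\Pi,\qquad
\Pi=\begin{pmatrix}\eta&\sqrt{\eta(1-\eta)}\,e\\ \sqrt{\eta(1-\eta)}\,e&1-\eta\end{pmatrix},
\]
with real $y_1,y_2$. Take $e$ uniform on the unit sphere of $\mathbb R^\beta$ and $\eta\sim\mathrm{Beta}(\theta,(N-1)\theta)$, independent of each other and of the system. Then
\begin{equation}\label{xy}
x_1x_2=y_1y_2,\qquad (1-x_1)(1-x_2)=(1-\eta)(1-y_1)(1-y_2).
\end{equation}

The weights in (\ref{logD}) are $v_n^2$ for $A$, and $|\sqrt\eta\,v_ne+\sqrt{1-\eta}\,g_n|^2$ for $B$. Given $v$, the array $\sqrt\eta\,v\otimes e+\sqrt{1-\eta}\,g$ is uniform on the whole unit sphere of $\mathbb R^N\otimes\mathbb R^\beta$. The two sets of weights are therefore independent Dirichlet vectors. Applying (ii) to each, and then (i), we find that the average of $\Psi$ over $\Pi$ is the right side of (\ref{Psi}) with $Q_\lambda(x)$ replaced by $q_\lambda(y_1)q_\lambda(y_2)$.

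Next apply (\ref{Qop}) at $\zeta=(y_1,1,\dots,1)$ and $y=y_2$. The perturbed matrix has $N-2$ eigenvalues equal to $1$. Its determinant and trace show that the other two satisfy (\ref{xy}) with $\eta=u_1^2$, which has the same Beta law. Hence $\av{Q_\lambda(x)}_\eta=q_\lambda(y_1)q_\lambda(y_2)$, and the two sides of (\ref{Psi}) have the same average over $\eta$.

Write a Taylor coefficient of their difference as $\sum f_{kl}(x_1x_2)^k[(1-x_1)(1-x_2)]^l$. By (\ref{xy}), averaging multiplies $f_{kl}$ by $\langle(1-\eta)^l\rangle>0$ and replaces $x$ by $y$. Thus all $f_{kl}$ vanish. This proves (\ref{Psi}), and shows that (\ref{Phi}) equals $\phi(x)$.

\paragraph{Matrix elements.}
At $B=r$ one has $\delta\ln\det(1-Bs)=-\tr(\delta B\,Y)$. Add a source $\alpha$ to $A_{aa}$ and a source $\alpha'$ to $B_{bb}$. The eigenvalues become $x_c=(r_c+\alpha^*\delta_{ca})(r_c+\alpha'\delta_{cb})$. The coefficient of $\alpha^*\alpha'$ in (\ref{Phi}), together with (\ref{SY}), gives (\ref{R1}).

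Now put the sources in the components $A_{ab}^i$ and $B_{ab}^k$. At order $\alpha^*\alpha'$, the sum $x_a+x_b$ changes by $2\alpha^*\alpha'\delta_{ik}$ and the product $x_ax_b$ does not change. The derivative with respect to the sum at fixed product is $(x_a\partial_a-x_b\partial_b)/(x_a-x_b)$. The left side of (\ref{Phi}) contributes $4\alpha^*\alpha'\langle Y_{ab}^{i*}Y_{ab}^k\rangle$. This gives (\ref{R2}).

As a check, take $T_c=1$, so that $S=-s=-zF_1+O(z^2)$. The terms with $t=1$ in (\ref{R1}) and (\ref{R2}) give $\langle|F_{1,aa}|^2\rangle=1/(N\theta+1-\theta)$, and $\theta$ times this value for transmission. Both agree with Section 3.1.

\paragraph{The limit $N\to\infty$.}
The limiting weights are known \cite{Ha,LPS}. We include the estimates that allow the factor $Q_\lambda$ to be inserted.

Since $c_{q+1,p+1}=0$, only partitions with $\lambda_{q+1}\le p$ contribute. Put $\rho_i=\max(\lambda_i-p,0)$ for $i\le q$ and $\sigma_j=\max(\lambda_j'-q,0)$ for $j\le p$. In the part of $w_\lambda/t^2$ that does not depend on $N$, the boxes to the right of the $q\times p$ rectangle give
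\begin{equation}\label{Om}
C_q(\theta)\prod_{i<k}\frac{\Gamma(l_i-l_k+\theta)\,\Gamma(l_i-l_k+1)}{\Gamma(l_i-l_k)\,\Gamma(l_i-l_k+1-\theta)}\prod_i\frac{\Gamma(l_i+\theta)}{\Gamma(l_i+1)},\qquad l_i=\rho_i+\theta(q-i).
\end{equation}
The boxes below the rectangle give the same expression with $(\rho,q,\theta)$ replaced by $(\sigma,p,1/\theta)$. A box inside it has $h_{ij}=\rho_i+\theta\sigma_j+O(1)$. If a box of the rectangle is absent from $\lambda$, then $\rho_i=\sigma_j=0$. The factor that depends on $N$ telescopes along the rows and columns. Uniformly in $\lambda$, it is within constant factors of
\[
\prod_i(1+\rho_i/N)^{\theta-1}\prod_j\bigl[(N-\lambda_j'+1)/N\bigr]^{1/\theta-1},
\]
and it is asymptotic to this product when the $\lambda'_j/N$ stay away from $1$.

Set $\rho_i=N\theta\mu_i$ and $\sigma_j=N\nu_j$. By Stirling's formula the weights $w_\lambda/t^2$ converge to the measure in (\ref{meas}), with the stated $c_\beta$. The convergence is uniform on compact sets away from the walls, where two $\mu$'s or two $\nu$'s coincide or a variable reaches an endpoint. Along such sequences, Theorem 1.1 of \cite{OO} states that
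\[
Q_\lambda(x)\to\prod_cf(1-x_c)
\]
uniformly for $|x_c|=1$, and hence for $|x_c|\le1$.

It remains to exclude contributions from the walls and from infinity. The polynomial $Q_\lambda$ has nonnegative coefficients, with $Q_\lambda(1)=1$ and $\partial_cQ_\lambda(1)=t/N$. Therefore
\[
|Q_\lambda(x)-Q_\lambda(0)|\le\min(1,Mt/N)\qquad\text{for }|x_c|\le1 .
\]
Each ratio of Gamma functions in (\ref{Om}) is within constant factors of a power of $1+\rho_i-\rho_k$ or of $1+\rho_i$. Associate with $(\rho,\sigma)$ the unit cube whose lowest corner has coordinates $\rho_i+2(q-i)+1$ and $\sigma_j+2(p-j)+1$, and rescale it as above with $N+2p+2$ in place of $N$. These cubes are disjoint, and each belongs to a bounded number of partitions. On a cube, every factor of the density in (\ref{meas}) is comparable to its discrete counterpart. Thus $w_\lambda/t^2$ is at most a constant times the measure of its cube. It suffices to show that $\tau e^{-\gamma\tau}$ is integrable with respect to this measure.

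The singularities at $\nu_j=1$ are integrable, and the density grows only polynomially at large $\mu$. Near the origin, bound each difference from above, and each $\mu_i+\nu_j$ from below, by the larger of its two variables. Integrate over the variables in increasing order. After $q'$ of the $\mu$'s and $p'$ of the $\nu$'s, the accumulated exponent is
\[
\theta q'^2+p'^2/\theta-2p'q'=(p'-\theta q')^2/\theta .
\]
Since $p$ and $q$ are coprime, this is positive until $(p',q')=(p,q)$. At that last step the factor $\tau$ makes the integral converge. Consequently
\begin{equation}\label{philim}
\phi(x)\to\Bigl\langle\prod_cf(1-x_c)-f(1)^M\Bigr\rangle_\mu
\end{equation}
boundedly in the unit polydisc. All derivatives at $x_c=1-T_c\in[0,1)$ then converge as well.

Finally, $\partial_a\ln f(1-x_a)=j_a$, and elementary algebra gives
\[
\frac{x_aj_a-x_bj_b}{x_a-x_b}=k_{ab},\qquad \partial_a(x_aj_a)=k_{aa}.
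\]
Substitution of (\ref{philim}) in (\ref{R1}) and (\ref{R2}) yields (\ref{L1}) and (\ref{L2}). At $\omega=0$ the integrands are positive and the variances are at most $1$. The limit $\gamma\to0$ of the correlators can therefore be taken under the integrals.

\paragraph{Enhancement factor.}
Setting $\omega=0$ we obtain
\begin{equation}\label{WS}
W_{S,\beta}=\frac{1}{P_{ab}}\sqrt{\Bigl[\frac2\beta P_{aa}+(1-T_a)J_{aa}\Bigr]\Bigl[\frac2\beta P_{bb}+(1-T_b)J_{bb}\Bigr]} .
\end{equation}
The function $k_{ab}$ is a sum of products of a function of $T_a$ and the same function of $T_b$, with positive weights. The Cauchy--Schwarz inequality gives $P_{ab}^2\le P_{aa}P_{bb}$. Hence $W_{S,\beta}\ge2/\beta$, with equality if and only if $T_a=T_b=1$.

At strong absorption only times $\tau=O(1/\gamma)$ matter. There $j_a\simeq k_{ab}\simeq\tau$ and $\mathcal F_M\simeq1$. The known law $1-b_{2,\beta}(\tau)\simeq2\tau/\beta$ \cite{Ha} then gives $P_{ab}\simeq1/\gamma$ and $J_{aa}\simeq2/(\beta\gamma^2)$. Thus $W_{S,\beta}\to2/\beta$ at any coupling.

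The value $1+2/\beta$, described as the maximum in \cite{SFS}, is not an upper bound for unequal ports. Take $M=2$ and $\beta=1$ or $2$, and let $\gamma$ and $T_a$ tend to zero at fixed $T_b$. Since $S$ is a contraction, $\var S_{ab}\le1-r_a^2=T_a$, and so $P_{ab}\le1/T_b$. At $\gamma=T_a=0$ and large $\mu_1$, with the other variables fixed, the measure behaves as $\mu_1^{-2}$, while $k_{aa}\propto\mu_1^2$ and $\mathcal F_2\propto\mu_1^{-\beta/2}$. The integral for $P_{aa}$ diverges. By Fatou's lemma $P_{aa}\to\infty$, while $P_{bb}$ stays away from zero. Therefore $W_{S,\beta}\to\infty$.

\section{Conclusions}

The exact impedance and $S$-matrix correlators of a lossy two-port cavity now extend to every positive integer $\beta$, for any two transmission coefficients and any absorption. They are given by (\ref{R1}) and (\ref{R2}) at finite $N$, and by (\ref{L1})--(\ref{meas}) in the universal limit. The derivation also explains the form of the integrals in \cite{VWZ,SFS}. Their measure comes from the spectral form factor of the closed system, and their channel factor is the limit of a normalized Jack polynomial. For $\beta=1,2,4$ the finite-$N$ formulas hold for all $M\le N$, without the condition $M\ll N$.

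The ensembles with $\beta\ne1,2,4$ are solvable models of level repulsion and width fluctuations with index $\beta$, and we do not claim an experimental realization. The formulas remain meaningful for two ports with noninteger rational $\beta$, and for $M\ge3$ with $\beta\ne1,2,4$, but we have not constructed scattering ensembles in those cases. Our type of residue requires a Euclidean Jordan algebra. For $M\ge3$ the only further simple one has $M=3$ and $\beta=8$ \cite{FK}, and it is not treated here.

\end{document}
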